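\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Sp}{S^{*}\Rn}
\newcommand{\Spp}{S^{*}_{+}\Rn}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Sy}{S^{0}_{1/2,1/2,1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}(\Rn)}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
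\numberwithin{equation}{section}

\title[Invariance of the Hardy spaces for FIOs]{A short proof of the invariance of the Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Fourier integral operators of order zero are bounded on the Hardy spaces $\Hps$, $0<p\leq\infty$, in the generality obtained by Liu, Rozendaal and Song. The wave packet estimate behind this theorem is derived from one Taylor expansion of the phase, and the passage to $p\neq2$ from a weighted $L^{2}$ inequality. The same weights give the sharp Sobolev embeddings for these spaces. Neither proof uses molecules, interpolation or the duality theory of the spaces.
\end{abstract}

\maketitle

\section{Introduction}

This article contains direct proofs of the two basic facts about the Hardy spaces for Fourier integral operators: their invariance under such operators, and their Sobolev embeddings.

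\subsection{Setting}

Seeger, Sogge and Stein \cite{SSS} showed that a compactly supported Fourier integral operator of order zero, associated with a local canonical graph, loses at most $2s(p)$ derivatives on $L^{p}(\Rn)$ for $1<p<\infty$, where
\[
s(p):=\frac{n-1}{2}\Big|\frac{1}{p}-\frac{1}{2}\Big|.
\]
There are spaces $\Hps$ on which nothing is lost, in the sense that
\begin{equation}\label{eq:intro1}
\|Tf\|_{\Hps}\lesssim\|f\|_{\Hps}
\end{equation}
for such operators $T$. They are related to the Sobolev spaces $\HT^{s,p}(\Rn)$ over the local Hardy spaces by
\begin{equation}\label{eq:intro2}
\HT^{s+s(p),p}(\Rn)\subseteq\Hps\subseteq\HT^{s-s(p),p}(\Rn).
\end{equation}
The construction of the spaces, together with \eqref{eq:intro1} and \eqref{eq:intro2}, is due to Smith \cite{Smith} for $p=1$, to Hassell, Portal and Rozendaal \cite{HPR} for $1\leq p\leq\infty$, and to Liu, Rozendaal and Song \cite{LRS} for $p<1$. See \cite{Portal} for a survey, and \cite{RS} for a recent application to rough wave equations.

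\subsection{Motivation for the present work}

The proof of \eqref{eq:intro1} in \cite[Theorem 3.16]{LRS}, which is the only one we know of for the full range of $p$, rests on a long chain of results. At high frequencies it starts from the off-singularity bounds of \cite[Section 5]{HPR}, which that paper singles out as its most technical part. These are turned into tent space estimates by testing on atoms for $p\leq1$, and by interpolation and duality for the other exponents. At low frequencies it combines a theorem of Israelsson, Rodr\'iguez-L\'opez and Staubach \cite{IRS} with \eqref{eq:intro2}. The proof of \eqref{eq:intro2} in turn requires a molecular decomposition.

Our aim is to replace this chain by an argument that can be written out in a few pages. The only outside results in our proof of \eqref{eq:intro1} are the description \eqref{eq:metric} of the metric, Vitali's covering lemma, the scalar Hardy--Littlewood maximal theorem, and Hadamard's global inverse function theorem.

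\subsection{Main results and techniques}

Our main result is Theorem \ref{thm:FIO}, which is \eqref{eq:intro1} under exactly the hypotheses of \cite[Theorem 3.16]{LRS}. Theorem \ref{thm:Sobolev} is \eqref{eq:intro2} for all $0<p\leq\infty$, that is, \cite[Theorem 3.11]{LRS}. Neither theorem is used to prove the other, and the remaining results of \cite{LRS} are neither used nor reproved. There are two simplifications.

The first concerns the off-singularity bound, Proposition \ref{prop:kernel}. Estimates of this type appear in \cite{Smith,CD,HPR}, and what makes them laborious is the anisotropy of dyadic-parabolic wave packets. We remove the anisotropy by describing $n$ frequency variables with $n+1$ parameters:
\[
\eta=\tau^{-1}t\nu+\tau^{-1/2}\theta,\qquad t\in\R,\ \theta\in\Rn.
\]
This writes a packet as a superposition, along a ray, of isotropic packets. On the latter a Fourier integral operator acts through the second order Taylor expansion of its phase, an idea familiar from \cite{CF,CNR}. The kernel of the operator on phase space then turns out to be the Fourier transform of a Schwartz function of $(t,\theta)$, and all of its decay can be read off.

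The second is Proposition \ref{prop:transfer}, which deduces tent space estimates for every $0<p\leq\infty$ from weighted $L^{2}$ estimates. For \eqref{eq:intro1} the weighted estimate is the Cauchy--Schwarz inequality, and for \eqref{eq:intro2} it comes from Plancherel's theorem. The two lemmas behind this proposition are versions of known facts, namely the decomposition of $T^{1}_{\infty}$ from \cite{CMS} and the factorization of tent spaces from \cite{CV}; we include their proofs. Extrapolation on tent spaces with Muckenhoupt weights was developed in \cite{AP}. The closest precedent for our proof of \eqref{eq:intro2} is the work of Beltran and Bennett \cite{BB}, who control oscillatory multipliers in weighted $L^{2}$ by maximal functions of Nagel--Stein type \cite{NS}.

\subsection{Organization of this article}

Section \ref{sec:prelim} contains the weighted description of tent spaces and the kernel estimates. The two theorems are proved in Section \ref{sec:Hardy}.

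\subsection{Notation and terminology}

The dimension is $n\geq2$. We write $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$, $\hat{\xi}=\xi/|\xi|$ and $\wh{f}(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, and $m(D)$ is the Fourier multiplier with symbol $m$. The constants in $\lesssim$, $\eqsim$ and $O(\cdot)$ may depend on $n$, $p$, $s$, the operator, the cutoff functions, and the orders of differentiation and decay. They never depend on points, scales or weights. Given $0<p\leq\infty$, we set
\[
\kappa:=1-\frac{2}{p},\qquad\text{so that}\qquad 2s(p)=\frac{n-1}{2}|\kappa|.
\]

\section{Preliminaries}\label{sec:prelim}

The metric, the operators and the wave packets in this section are those of \cite{HPR,LRS}.

\subsection{A metric on the cosphere bundle}

Let $\Sp=\Rn\times S^{n-1}$ carry the measure $\mathrm{d}x\ud\w$, where $S^{n-1}$ has mass one. A Lipschitz curve $(x(t),\w(t))$ is \emph{horizontal} if $\w\cdot\dot{x}=0$ almost everywhere, and $d(z,z')$ is the infimum of the Euclidean lengths of the horizontal curves from $z$ to $z'$. By \cite[Lemma 2.1]{HPR},
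\begin{equation}\label{eq:metric}
d((x,\w),(y,\nu))^{2}\eqsim|\nu\cdot(x-y)|+|x-y|^{2}+|\w-\nu|^{2}.
\end{equation}
By symmetry, the measure of the open ball $B_{\sqrt{r}}(z)$ does not depend on $z$. By \eqref{eq:metric} it is comparable to $\min(r^{n},r^{n/2})$. Hence the measure is doubling, and summing over dyadic annuli gives
\begin{equation}\label{eq:integral}
\int_{\Sp}(1+r^{-1}d(z,z_{0})^{2})^{-n-1}\ud z\lesssim r^{n}\qquad(r>0).
\end{equation}

\subsection{Tent spaces}

In this subsection each of $\X$ and $\Y$ is either $\Sp$, or $\Rn$ with Lebesgue measure and the metric $|x-y|^{1/2}$. In both cases $|B_{\sqrt{r}}(z)|\eqsim r^{n}$ for $r\lesssim1$, and Vitali's lemma and the maximal theorem hold \cite[Theorems 1.2 and 2.2]{Heinonen}.

Our wave packet transforms vanish at scales $\sigma>e$, so we work on $\X_{+}:=\X\times(0,e]$. For $P=(z,\sigma)\in\X_{+}$ write $\mathrm{d}P=\mathrm{d}z\ud\sigma/\sigma$ and $B_{P}:=B_{\sqrt{\sigma}}(z)$. The tent over a ball $B$ is $T(B):=\{P\mid B_{P}\subseteq B\}$. If $B$ has radius $\sqrt{r}$ and $(z,\sigma)\in T(B)$, then $z\in B$, and $\sigma\lesssim r$ by comparing volumes. For measurable $F$ on $\X_{+}$, set
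\[
\A F(z):=\Big(\int_{\{P\mid z\in B_{P}\}}|F(P)|^{2}\frac{\mathrm{d}P}{|B_{P}|}\Big)^{1/2},\qquad \Na F(z):=\sup_{\{P\mid z\in B_{P}\}}|F(P)|.
\]
The tent space quasi-norms are
\[
\|F\|_{T^{p}(\X)}:=\|\A F\|_{L^{p}(\X)}\quad(p<\infty),\qquad\|F\|_{T^{\infty}(\X)}^{2}:=\sup_{B}\frac{1}{|B|}\int_{T(B)}|F|^{2}.
\]
For $g\geq0$ on $\X$, Fubini's theorem gives
\begin{equation}\label{eq:Fubini}
\int_{\X}(\A F)^{2}g=\int_{\X_{+}}|F(P)|^{2}\Big(\fint_{B_{P}}g\Big)\ud P.
\end{equation}

By a \emph{weight} on $\X_{+}$ we mean a measurable $w:\X_{+}\to(0,\infty)$ with $\|\Na w\|_{L^{1}(\X)}\leq1$. A small multiple of $e^{-|x|}$ is a weight. By adding it, we see that any $w\geq0$ with $\|\Na w\|_{L^{1}}\lesssim1$ is bounded by a constant times a weight.

\begin{lemma}\label{lem:cover}
For each weight $w$ there are countably many balls $B_{j}$ of radius at most $9$, and numbers $c_{j}>0$, such that $w\leq\sum_{j}c_{j}\ind_{T(B_{j})}$ and $\sum_{j}c_{j}|B_{j}|\lesssim1$.
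\end{lemma}
\begin{proof}
For $l\in\mathbb{Z}$, the balls $B_{P}$ with $w(P)>2^{l}$ lie in $\{\Na w>2^{l}\}$. Vitali's lemma selects disjoint balls $B_{l,i}$ among them such that each of these $B_{P}$ is contained in some $5B_{l,i}$. Then $w\leq\sum_{l,i}2^{l+1}\ind_{T(5B_{l,i})}$, and $\sum_{l,i}2^{l}|5B_{l,i}|\lesssim\sum_{l}2^{l}|\{\Na w>2^{l}\}|\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:weights}
With $w$ ranging over all weights, one has
\[
\|F\|_{T^{p}(\X)}^{2}\eqsim\begin{cases}\inf_{w}\int_{\X_{+}}|F|^{2}w^{\kappa}&\text{if }0<p<2,\\[2pt] \sup_{w}\int_{\X_{+}}|F|^{2}w^{\kappa}&\text{if }2\leq p\leq\infty.\end{cases}
\]
\end{lemma}
\begin{proof}
For $p=2$ this is \eqref{eq:Fubini}. For $p=\infty$, one inequality follows from Lemma \ref{lem:cover} and the other from $\Na\ind_{T(B)}\leq\ind_{B}$.

Let $p\notin\{2,\infty\}$. If $w$ is a weight, then $w(P)\leq\Na w$ on $B_{P}$. For $p<2$, \eqref{eq:Fubini} and H\"older's inequality therefore give
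\[
\int|F|^{2}w^{\kappa}\geq\int(\A F)^{2}(\Na w)^{\kappa}\geq\|\A F\|_{L^{p}}^{2},
\]
and for $p>2$ they give the reverse inequalities.

Conversely, let $g$ have integral one over $\X$ and a positive lower bound on each ball, and set $w(P):=(\fint_{B_{P}}g^{\kappa})^{1/\kappa}$. With $\lambda:=\max(\kappa,1/2)<1$, Jensen's inequality gives $\Na w\leq\mathcal{M}(g^{\lambda})^{1/\lambda}$, where $\mathcal{M}$ is the uncentered maximal operator. Hence $\|\Na w\|_{L^{1}}\lesssim1$. By \eqref{eq:Fubini}, $\int|F|^{2}w^{\kappa}=\int(\A F)^{2}g^{\kappa}$. If $p>2$, the supremum of this over $g$ is $\|\A F\|_{L^{p}}^{2}$, by the converse of H\"older's inequality. If $p<2$, the infimum is at most $\|\A F\|_{L^{p}}^{2}$: when that is finite, take $g$ proportional to $(\A F)^{p}+\varepsilon e^{-|x|}$ and let $\varepsilon\downarrow0$.
\end{proof}

\begin{definition}\label{def:admissible}
A function $k:\Y_{+}\times\X_{+}\to[0,\infty)$ is \emph{admissible} if for each ball $B\subseteq\X$ of radius at most $9$ there is a measurable $h_{B}\geq0$ on $\Y_{+}$ with
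\[
k(P,Q)\leq h_{B}(P)\quad(P\in\Y_{+},\ Q\in T(B)),\qquad\|\Na h_{B}\|_{L^{1}(\Y)}\lesssim|B|,
\]
and if the same holds with the roles of the two variables exchanged.
\end{definition}

\begin{proposition}\label{prop:transfer}
Let $0<p\leq\infty$, let $k$ be admissible, and let $F$ and $G$ be measurable on $\X_{+}$ and $\Y_{+}$. Suppose that $\int_{\Y_{+}}|G|^{2}v\lesssim\int_{\X_{+}}|F|^{2}u$ for all measurable $u,v>0$ such that
\begin{equation}\label{eq:uv}
k(P,Q)^{|\kappa|}v(P)\leq u(Q)\qquad(P\in\Y_{+},\ Q\in\X_{+}),
\end{equation}
where $k^{0}:=1$. Then $\|G\|_{T^{p}(\Y)}\lesssim\|F\|_{T^{p}(\X)}$.
\end{proposition}
\begin{proof}
Let $p<2$, and let $w$ be a weight on $\X_{+}$. By Lemma \ref{lem:cover},
\[
k(P,Q)w(Q)\leq\sum_{j}c_{j}h_{B_{j}}(P)\lesssim\wt{w}(P)
\]
for a weight $\wt{w}$ on $\Y_{+}$. So \eqref{eq:uv} holds for $v=\wt{w}^{\kappa}$ and $u=Cw^{\kappa}$. If $p\geq2$, start instead from a weight $\wt{w}$ on $\Y_{+}$, and find in the same way a weight $w$ with $k(P,Q)\wt{w}(P)\lesssim w(Q)$. Again \eqref{eq:uv} holds for $v=\wt{w}^{\kappa}$ and $u=Cw^{\kappa}$. In both cases $\int|G|^{2}\wt{w}^{\kappa}\lesssim\int|F|^{2}w^{\kappa}$, and Lemma \ref{lem:weights} applies.
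\end{proof}

\subsection{Fourier integral operators}

The class $\Sy$ is the algebra of all $a\in C^{\infty}(\R^{2n})$ which satisfy, for all $\alpha$, $\beta$, $\gamma$ and $\eta\neq0$,
\[
|(\hat{\eta}\cdot\partial_{\eta})^{\gamma}\partial_{x}^{\beta}\partial_{\eta}^{\alpha}a(x,\eta)|\lesssim\lb\eta\rb^{-\frac{|\alpha|}{2}+\frac{|\beta|}{2}-\gamma}.
\]

\begin{definition}\label{def:FIO}
A \emph{Fourier integral operator of order zero in standard form} is an operator
\[
Tf(x)=\int_{\Rn}e^{i\Phi(x,\eta)}a(x,\eta)\wh{f}(\eta)\ud\eta\qquad(f\in\Sw(\Rn)),
\]
with $a\in\Sy$ and $\Phi\in C^{\infty}(\Rn\times(\Rn\setminus\{0\}))$, where:
\begin{enumerate}
\item $\Phi$ is real and positively homogeneous of degree one in $\eta$;
\item each derivative of $\Phi$ of order at least two is bounded on $\{|\eta|=1\}$;
\item $|\det\partial_{x\eta}^{2}\Phi|$ has a positive lower bound;
\item $\partial_{x}\Phi(x,\cdot)$ is a bijection of $\Rn\setminus\{0\}$ for every $x$.
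\end{enumerate}
\end{definition}

We fix such a $T$. The argument with horizontal curves in the next lemma is that of \cite[Proposition 2.4]{HPR}.

\begin{lemma}\label{lem:chi}
One has $|\partial_{x}\Phi(x,\eta)|\eqsim|\eta|$, and the maps $\partial_{\eta}\Phi(\cdot,\eta)$ are uniformly bi-Lipschitz bijections of $\Rn$. Moreover,
\[
\chi(\partial_{\eta}\Phi(x,\nu),\nu):=\Big(x,\frac{\partial_{x}\Phi(x,\nu)}{|\partial_{x}\Phi(x,\nu)|}\Big)
\]
defines a bi-Lipschitz bijection $\chi$ of $(\Sp,d)$.
\end{lemma}
\begin{proof}
The matrix $\partial_{x\eta}^{2}\Phi$ and its inverse are bounded. The first claim thus follows from Euler's identity $\partial_{x}\Phi=(\partial_{x\eta}^{2}\Phi)\eta$. The second follows from Hadamard's theorem: a smooth self-map of $\Rn$ whose differential has a uniformly bounded inverse is a diffeomorphism \cite[Section 6.2]{KP}.

By this and (4), $(x,\eta)\mapsto(\partial_{\eta}\Phi,\eta)$ and $(x,\eta)\mapsto(x,\partial_{x}\Phi)$ are homogeneous diffeomorphisms of $\Rn\times(\Rn\setminus\{0\})$. Their block triangular differentials are bounded, with bounded inverses, where $|\eta|\eqsim1$. So $\chi$ is a diffeomorphism and $\chi^{\pm1}$ change Euclidean lengths by a bounded factor. Along a curve $(x(t),\nu(t))$, Euler's identities give $\nu\cdot\frac{\mathrm{d}}{\mathrm{d}t}\partial_{\eta}\Phi(x,\nu)=\partial_{x}\Phi(x,\nu)\cdot\dot{x}$. Hence $\chi^{\pm1}$ preserve horizontal curves.
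\end{proof}

The symbol class is adapted to the parameters $(t,\theta)$ from the introduction, in the following sense.

\begin{lemma}\label{lem:rescale}
Let $b\in\Sy$, $x_{0},\zeta\in\Rn$ with $|\zeta|\eqsim1$, and $0<h\leq1$. Set $\xi:=h^{-2}(t\zeta+h\theta)$ for $t\in[\frac{1}{8},3]$ and $\theta\in\Rn$. Then, at each $(t,\theta)$, one of the following holds:
\begin{enumerate}
\item[(a)] $\xi\neq0$, $\lb\xi\rb\eqsim h^{-2}$ and $|\hat{\xi}-\hat{\zeta}|\lesssim h|\theta|$;
\item[(b)] $h^{-2}+\lb\xi\rb\lesssim|\theta|^{2}$.
\end{enumerate}
The derivatives of order $l$ of $(t,X,\theta)\mapsto b(x_{0}+hX,\xi)$ are $O(\lb\theta\rb^{2l})$, uniformly for $b$ in a bounded subset of $\Sy$.
\end{lemma}
\begin{proof}
We have (a) if $h|\theta|\leq|\zeta|/16$, and (b) otherwise. The derivatives in question are $h^{|\beta|-|\alpha|-2\gamma}(\zeta\cdot\partial_{\xi})^{\gamma}\partial_{x}^{\beta}\partial_{\xi}^{\alpha}b$. In case (b) they are $O(|\theta|^{|\alpha|+2\gamma+|\beta|})$. In case (a), insert $\zeta=|\zeta|\hat{\xi}+O(h|\theta|)$ into the $\gamma$-th differential of $\partial_{x}^{\beta}\partial_{\xi}^{\alpha}b$ at $\xi$. Each radial derivative gains $h^{2}$, and each error term gains $h|\theta|\cdot h$. The result is $O(\lb\theta\rb^{\gamma})$.
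\end{proof}

\subsection{Wave packet transforms}

Fix non-negative radial $\Psi,\varphi\in C_{c}^{\infty}(\Rn)$. Here $\Psi$ is supported in $\{\frac{1}{2}\leq|\xi|\leq2\}$ and $\int_{0}^{\infty}\Psi(\sigma\xi)^{2}\frac{\mathrm{d}\sigma}{\sigma}=1$ for $\xi\neq0$, while $\varphi$ is supported in the unit ball and equals one near zero. The low-frequency cutoff $\rho\in C_{c}^{\infty}(\Rn)$ is given by $\rho(\xi)=(1-\int_{0}^{1}\Psi(\sigma\xi)^{2}\frac{\mathrm{d}\sigma}{\sigma})^{1/2}$. For $\w\in S^{n-1}$ set $\psi_{\w,\sigma}:=\Psi_{\sigma}\varphi_{\w,\sigma}$, where
\begin{align*}
\Psi_{\sigma}(\xi)&:=\Psi(\sigma\xi),&\varphi_{\w,\sigma}(\xi)&:=c_{\sigma}\varphi\big((\hat{\xi}-\w)/\sqrt{\sigma}\big)&&\text{if }0<\sigma<1,\\
\Psi_{\sigma}(\xi)&:=\rho(\xi),&\varphi_{\w,\sigma}(\xi)&:=1&&\text{if }1\leq\sigma\leq e,
\end{align*}
and $c_{\sigma}\eqsim\sigma^{-(n-1)/4}$ is chosen so that $\int_{S^{n-1}}\varphi_{\w,\sigma}^{2}\ud\w=1$. Then
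\begin{equation}\label{eq:resolution}
\int_{0}^{e}\int_{S^{n-1}}\psi_{\w,\sigma}(\xi)^{2}\ud\w\frac{\mathrm{d}\sigma}{\sigma}=1.
\end{equation}
The wave packet transform of $f\in\Sw'(\Rn)$ is the function
\[
Wf(x,\w,\sigma):=\psi_{\w,\sigma}(D)f(x)
\]
on $\Spp=\Sp\times(0,e]$.

On the support of $\psi_{\w,\sigma}$ one has $\sigma\lb\xi\rb\eqsim1$ and $|\hat{\xi}-\w|\leq2\sqrt{\sigma}$. For fixed $s\in\R$, the functions
\begin{equation}\label{eq:normalized}
\psi_{\w,\sigma}^{(s)}(\xi):=\sigma^{\frac{n-1}{4}}(\sigma\lb\xi\rb)^{s}\psi_{\w,\sigma}(\xi)
\end{equation}
form a bounded subset of $\Sy$. Indeed, for $\sigma<1$ the function $c_{\sigma}^{-1}\partial^{\alpha}\varphi_{\w,\sigma}$ is $O((\sqrt{\sigma}|\xi|)^{-|\alpha|})$. It is also homogeneous, so that each radial derivative gains $|\xi|^{-1}$. The remaining factor is a standard symbol of order zero.

\subsection{Operators on phase space}\label{subsec:phase}

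For $P=(z,\sigma)$ and $Q=(z',\tau)$ in $\Spp$, let
\[
\Delta(P,Q):=\frac{\sigma+\tau+d(z,\chi(z'))^{2}}{\min(\sigma,\tau)}.
\]

\begin{proposition}\label{prop:tent}
Let $0<p\leq\infty$ and $N\geq n+2+(n+1)|\kappa|/2$. If $F$ and $G$ are measurable and $|G(P)|\lesssim\int\tau^{-n}\Delta(P,Q)^{-N}|F(Q)|\ud Q$, then $\|G\|_{T^{p}(\Sp)}\lesssim\|F\|_{T^{p}(\Sp)}$.
\end{proposition}
\begin{proof}
Set $k:=\Delta^{-n-1}$. If $B=B_{\sqrt{r}}(z_{0})$ and $Q\in T(B)$, then Lemma \ref{lem:chi} gives $\tau+d(\chi(z'),\chi(z_{0}))^{2}\lesssim r$, so that
\[
k(P,Q)\leq h_{B}(P):=C\big(1+r^{-1}\sigma+r^{-1}d(z,\chi(z_{0}))^{2}\big)^{-n-1}.
\]
By the triangle inequality $\Na h_{B}\lesssim(1+r^{-1}d(\cdot,\chi(z_{0}))^{2})^{-n-1}$, which has integral $O(r^{n})$ by \eqref{eq:integral}. Since $d(z,\chi(z'))\eqsim d(\chi^{-1}(z),z')$, the two variables can be exchanged. Thus $k$ is admissible.

The kernel $H:=\tau^{-n}\Delta^{-n-2}$ is at most $\min(\frac{\sigma}{\tau},\frac{\tau}{\sigma})\tau^{-n}(1+\tau^{-1}d(z,\chi(z'))^{2})^{-n-1}$. By \eqref{eq:integral}, its integrals in $P$ and in $Q$ are bounded. So \eqref{eq:uv} and the Cauchy--Schwarz inequality imply
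\[
|G(P)|^{2}v(P)\lesssim\int H(P,Q)k(P,Q)^{|\kappa|}v(P)|F(Q)|^{2}\ud Q\leq\int H(P,Q)u(Q)|F(Q)|^{2}\ud Q.
\]
Integrate in $P$ and apply Proposition \ref{prop:transfer}.
\end{proof}

Now fix $s\in\R$. For $P=(x,\w,\sigma)$ and $Q=(y,\nu,\tau)$, define $e_{Q}\in\Sw(\Rn)$ and $K(P,Q)$ by
\[
\wh{e_{Q}}(\eta):=e^{-iy\cdot\eta}\lb\eta\rb^{-s}\psi_{\nu,\tau}(\eta),\qquad K(P,Q):=(W\lb D\rb^{s}Te_{Q})(P).
\]
The following off-singularity bound is the central step.

\begin{proposition}\label{prop:kernel}
For each $N\geq0$ one has $|K(P,Q)|\lesssim\tau^{-n}\Delta(P,Q)^{-N}$ if $\tau<1$.
\end{proposition}
\begin{proof}
Set $h:=\sqrt{\tau}$, let $x_{0}$ solve $\partial_{\eta}\Phi(x_{0},\nu)=y$, and set $\zeta:=\partial_{x}\Phi(x_{0},\nu)$. Thus $|\zeta|\eqsim1$ and $\chi(y,\nu)=(x_{0},\hat{\zeta})$. With $m:=\psi_{\w,\sigma}^{(s)}$ and $b:=a\psi_{\nu,\tau}^{(-s)}$ we have
\begin{equation}\label{eq:K}
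K(P,Q)=\big(\tfrac{\tau}{\sigma}\big)^{s+\frac{n-1}{4}}\tau^{-n}m(D)u(x),\quad u(x):=h^{n+1}\!\int e^{i(\Phi(x,\eta)-y\cdot\eta)}b(x,\eta)\ud\eta.
\end{equation}

\emph{Step 1: the shape of $u$.} Fix $\phi\in C_{c}^{\infty}(-\frac{1}{8},\frac{1}{8})$ with integral one. For any integrable $J$,
\[
h^{n+1}\int_{\Rn}J(\eta)\ud\eta=\int_{\R}\int_{\Rn}J(h^{-2}(t\nu+h\theta))\phi(\nu\cdot\theta)\ud\theta\ud t,
\]
as one sees by first integrating with $\nu\cdot\theta$ fixed. We apply this to $u(x_{0}+hX)$. The amplitude becomes
\[
\wt{b}(t,X,\theta):=b(x_{0}+hX,h^{-2}(t\nu+h\theta))\phi(\nu\cdot\theta).
\]
On the support of $\psi_{\nu,\tau}$, the component of $\tau\eta$ along $\nu$ lies in $[\frac{1}{4},2]$ and the orthogonal component has length at most $2h$. So on the support of $\wt{b}$ one has $t\in[\frac{1}{8},3]$ and $|\theta|\leq3$, and the segment from $t\nu$ to $t\nu+h\theta$ lies in $\{\frac{1}{8}\leq|\eta|\leq3\}$. We work on this support. By Lemma \ref{lem:rescale}, all derivatives of $\wt{b}$ are $O(1)$.

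At $(x_{0},t\nu)$, the function $\Phi(x,\eta)-y\cdot\eta$ vanishes by Euler's identity, and its gradient is $(t\zeta,0)$. By homogeneity and Taylor's formula, the phase becomes
\begin{equation}\label{eq:Taylor}
h^{-2}\big(\Phi(x_{0}+hX,t\nu+h\theta)-y\cdot(t\nu+h\theta)\big)=h^{-1}t\zeta\cdot X+R(t,X,\theta),
\end{equation}
where
\[
R(t,X,\theta)=\int_{0}^{1}(1-r)\big[(X\cdot\partial_{x}+\theta\cdot\partial_{\eta})^{2}\Phi\big](x_{0}+rhX,t\nu+rh\theta)\ud r.
\]
All derivatives of $R$ are $O(\lb X\rb^{2})$, and
\begin{equation}\label{eq:shape}
u(x_{0}+hX)=\int e^{it\zeta\cdot X/h}g(t,X)\ud t,\qquad g(t,X):=\int e^{iR}\,\wt{b}\ud\theta.
\end{equation}

We claim that $g$ lies in a bounded subset of $\Sw(\R^{1+n})$. By Lemma \ref{lem:chi}, the vector $Y:=h^{-1}(\partial_{\eta}\Phi(x_{0}+hX,\nu)-y)$ satisfies $|Y|\eqsim|X|$. By \eqref{eq:Taylor},
\[
\partial_{\theta}R-Y=h^{-1}\big(\partial_{\eta}\Phi(x_{0}+hX,t\nu+h\theta)-\partial_{\eta}\Phi(x_{0}+hX,t\nu)\big),
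\]
which is $O(1)$ together with all its $\theta$-derivatives. So a derivative of $g$ of order $l$ has the form $\int_{|\theta|\leq3}e^{iY\cdot\theta}c(t,X,\theta)\ud\theta$, where $c$ is smooth and supported in $|\theta|\leq3$, and all its $\theta$-derivatives are $O(\lb X\rb^{2l})$. This Fourier integral is $O(\lb X\rb^{2l}\lb Y\rb^{-M})$ for every $M$, which proves the claim.

\emph{Step 2: applying $m(D)$.} Write $g(t,X)=\int e^{iX\cdot\theta}\wt{g}(t,\theta)\ud\theta$. Then $\wt{g}$ is also bounded in $\Sw(\R^{1+n})$ and supported where $t\in[\frac{1}{8},3]$. Now \eqref{eq:shape} expresses $u$ in plane waves of frequency $\xi=h^{-2}(t\zeta+h\theta)$, so
\begin{equation}\label{eq:Fourier}
m(D)u(x)=\iint e^{it\zeta\cdot(x-x_{0})/\tau+i\theta\cdot(x-x_{0})/h}\,m(\xi)\wt{g}(t,\theta)\ud\theta\ud t.
\end{equation}
Set
\[
\Lambda_{1}:=\frac{\sigma}{\tau}+\frac{\tau}{\sigma}+\frac{|\w-\hat{\zeta}|^{2}}{\tau},\qquad\Lambda_{2}:=1+\frac{|\zeta\cdot(x-x_{0})|+|x-x_{0}|^{2}}{\tau}.
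\]
If $\xi$ is in the support of $m$, then $\Lambda_{1}\lesssim\lb\theta\rb^{2}$. Indeed, in case (a) of Lemma \ref{lem:rescale} one has $\sigma\eqsim\tau$ and $|\w-\hat{\zeta}|\lesssim h\lb\theta\rb$, and in case (b) one has $\tau^{-1}+\sigma^{-1}\lesssim|\theta|^{2}$. By the same lemma, the $(t,\theta)$-derivatives of $m(\xi)$ grow at most polynomially in $\theta$. Hence each derivative of $m(\xi)\wt{g}$ has $L^{1}$ norm $O(\Lambda_{1}^{-M})$ for every $M$, and the Fourier integral \eqref{eq:Fourier} is $O(\Lambda_{1}^{-M}\Lambda_{2}^{-M})$. Finally, $\Delta(P,Q)\lesssim\Lambda_{1}(\Lambda_{1}+\Lambda_{2})$ by \eqref{eq:metric}, and the power of $\tau/\sigma$ in \eqref{eq:K} is bounded by a power of $\Lambda_{1}$.
\end{proof}

For $\tau\geq1$, the decay of $K$ is limited by the singularity of $\Phi$ at $\eta=0$. We subtract a linear phase, as in \cite[Lemmas 1.10 and 1.17]{DS}. Write $\Gamma(x):=\partial_{\eta}\Phi(x,\nu_{0})$ for a fixed $\nu_{0}\in S^{n-1}$.

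\begin{lemma}\label{lem:low}
For $\tau\geq1$ one has $|K(P,Q)|\lesssim\sigma\gamma(x,y)$, where one may take
\begin{enumerate}
\item $\gamma(x,y)=\lb\Gamma(x)-y\rb^{-L}$ with $L=n+1$;
\item $\gamma(x,y)=\lb x\rb^{-L}$ with any $L\geq0$, if $a$ vanishes for $x$ outside a compact set;
\item $\gamma(x,y)=\lb\Gamma(x)-y\rb^{-L}$ with any $L\geq0$, if $\Phi$ is linear in $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that $|\partial_{x}^{\beta}Te_{Q}(x)|\lesssim\gamma(x,y)$ for all $\beta$. Set $b:=a\lb\eta\rb^{-s}\rho$ and $E:=\Phi-\Gamma(x)\cdot\eta$. Integrating $\partial_{\eta\eta}^{2}\Phi$ along the sphere shows that $\partial_{\eta}E$ is bounded. So, by homogeneity, the estimates
\begin{equation}\label{eq:small}
|\partial_{\eta}^{\alpha}c(x,\eta)|\lesssim|\eta|^{1-|\alpha|}\qquad(0<|\eta|\leq2,\ |\alpha|\geq0)
\end{equation}
hold for $c=E$, for $c=e^{iE}-1$, and for each $x$-derivative $c$ of $\Phi$ of positive order. It follows that
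\[
\partial_{x}^{\beta}Te_{Q}(x)=\int e^{i(\Gamma(x)-y)\cdot\eta}\big(\partial_{x}^{\beta}b(x,\eta)+c_{\beta}(x,\eta)\big)\ud\eta,
\]
where $c_{\beta}$ is supported in $|\eta|\leq2$ and satisfies \eqref{eq:small}. The term with $\partial_{x}^{\beta}b$ decays rapidly in $\Gamma(x)-y$. Splitting $c_{\beta}$ smoothly into pieces where $|\eta|\eqsim2^{-j}$, we bound the other term by a multiple of
\[
\sum_{j\geq0}2^{-j(n+1)}(1+2^{-j}|\Gamma(x)-y|)^{-n-2}\lesssim\lb\Gamma(x)-y\rb^{-n-1}.
\]
This settles (1), and also (2), where $Te_{Q}$ is supported in a fixed compact set. In (3), $E=0$ and all $\eta$-derivatives of $c_{\beta}$ are bounded, so both terms decay rapidly.

Now $K(P,Q)$ is the value at $x$ of the convolution of $\lb D\rb^{2M}Te_{Q}$ with the inverse Fourier transform of $\lb\xi\rb^{s-2M}\psi_{\w,\sigma}$. For a large integer $M$, all derivatives of this symbol have $L^{1}$ norm $O(\sigma)$, so its inverse Fourier transform is $O(\sigma\lb\cdot\rb^{-L-n-1})$. Since $\gamma(x',y)\lesssim\lb x-x'\rb^{L}\gamma(x,y)$, the lemma follows.
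\end{proof}

\section{Hardy spaces for Fourier integral operators}\label{sec:Hardy}

In this section we combine the preceding estimates to prove \eqref{eq:intro1} and \eqref{eq:intro2}.

\subsection{Invariance under Fourier integral operators}

We use the spaces of \cite[Definition 3.1]{LRS}.

\begin{definition}
For $0<p\leq\infty$ and $s\in\R$, the space $\Hps$ is the set of $f\in\Sw'(\Rn)$ for which $\|f\|_{\Hps}:=\|W\lb D\rb^{s}f\|_{T^{p}(\Sp)}$ is finite.
\end{definition}

\begin{theorem}\label{thm:FIO}
Let $0<p\leq\infty$ and $s\in\R$, and let $T$ be as in Definition \ref{def:FIO}. Assume at least one of the following:
\begin{enumerate}
\item $p>\frac{n}{n+1}$;
\item $a(x,\eta)$ vanishes for $x$ outside a compact set;
\item $\Phi$ is linear in $\eta$.
\end{enumerate}
Then $\|Tf\|_{\Hps}\lesssim\|f\|_{\Hps}$ for all $f\in\Sw(\Rn)$.
\end{theorem}
\begin{proof}
Set $F:=W\lb D\rb^{s}f$. By \eqref{eq:resolution}, $\wh{f}=\int F(Q)\wh{e_{Q}}\ud Q$. Since $F(y,\nu,\tau)$ decays rapidly in $|y|+\tau^{-1}$, Fubini's theorem gives
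\[
W\lb D\rb^{s}Tf(P)=\int_{\tau<1}K(P,Q)F(Q)\ud Q+\int_{\tau\geq1}K(P,Q)F(Q)\ud Q=:G_{1}(P)+G_{0}(P).
\]
Propositions \ref{prop:tent} and \ref{prop:kernel} show that $\|G_{1}\|_{T^{p}}\lesssim\|F\|_{T^{p}}$.

For $G_{0}$, take $\gamma$ as in Lemma \ref{lem:low}(1) if $p>\frac{n}{n+1}$. Otherwise take it as in part (2) or (3), with $L>n/p$. In every case $L\min(p,1)>n$, and $\gamma$ changes by a bounded factor when $x$ and $y$ move a bounded distance.

For $\tau\geq1$, $F(y,\nu,\tau)=f_{0}(y)$ depends only on $y$. Tile $\Rn$ by cubes $I_{j}$ of a small fixed size, with centers $y_{j}$, and set $\lambda_{j}:=\|f_{0}\|_{L^{2}(I_{j})}$. By \eqref{eq:metric}, $\A F\gtrsim\lambda_{j}$ on $I_{j}\times S^{n-1}$, and $I_{j}\times S^{n-1}\times[1,e]$ lies in the tent over a ball of fixed radius. Hence $\|\lambda\|_{\ell^{p}}\lesssim\|F\|_{T^{p}}$, both for $p<\infty$ and for $p=\infty$. By Lemma \ref{lem:low},
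\[
|G_{0}(x,\w,\sigma)|\lesssim\sigma H(x),\qquad H(x):=\sum_{j}\gamma(x,y_{j})\lambda_{j}.
\]
As $H(x)\eqsim H(x')$ for $|x-x'|\lesssim1$, we get $\|G_{0}\|_{T^{p}}\lesssim\|H\|_{L^{p}(\Rn)}$. Recall that $\Gamma$ is bi-Lipschitz. For $p\leq1$ we therefore have
\[
\|H\|_{L^{p}}^{p}\leq\sum_{j}\lambda_{j}^{p}\int\gamma(x,y_{j})^{p}\ud x\lesssim\|\lambda\|_{\ell^{p}}^{p}.
\]
For $p>1$, both $\sum_{j}\gamma(x,y_{j})$ and $\int\gamma(x,y_{j})\ud x$ are bounded, and Schur's test gives $\|H\|_{L^{p}}\lesssim\|\lambda\|_{\ell^{p}}$. Thus $\|G_{0}\|_{T^{p}}\lesssim\|F\|_{T^{p}}$.
\end{proof}

\subsection{Embeddings}

Let $\HT^{p}(\Rn)$ be the local Hardy space of Goldberg \cite{Goldberg}. It equals $L^{p}(\Rn)$ for $1<p<\infty$, and is understood to be $\mathrm{bmo}(\Rn)$ for $p=\infty$. Set $\HT^{s,p}(\Rn):=\lb D\rb^{-s}\HT^{p}(\Rn)$. All we need about these spaces is their classical description by area functions and Carleson measures: for $0<p\leq\infty$ and $f\in\Sw'(\Rn)$,
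\begin{equation}\label{eq:classical}
\|f\|_{\HT^{p}(\Rn)}\eqsim\|W_{0}f\|_{T^{p}(\Rn)},\qquad W_{0}f(y,\sigma):=\Psi_{\sigma}(D)f(y).
\end{equation}
See \cite{FS,CMS}, and \cite[Section 2.12.1]{Triebel} and \cite[Section 12]{FJ} for the inhomogeneous spaces.

The transforms $W$ and $W_{0}$ determine each other one scale at a time. Choose real $\wt{\Psi},q\in C_{c}^{\infty}(\Rn)$ equal to one on the supports of $\Psi$ and $\rho$ respectively, with $\wt{\Psi}$ supported in $\{\frac{1}{4}\leq|\xi|\leq3\}$. Set $\wt{\Psi}_{\sigma}:=\wt{\Psi}(\sigma\,\cdot)$ for $\sigma<1$ and $\wt{\Psi}_{\sigma}:=q$ for $\sigma\geq1$, and
\[
m_{\w,\sigma}(\xi):=(\sigma\lb\xi\rb)^{-s(p)}\wt{\Psi}_{\sigma}(\xi)\varphi_{\w,\sigma}(\xi),\qquad U_{\sigma}g(x,\w):=m_{\w,\sigma}(D)g(x).
\]
The adjoint is $U_{\sigma}^{*}G=\int_{S^{n-1}}m_{\w,\sigma}(D)G(\cdot,\w)\ud\w$. Comparing symbols, we find that
\begin{equation}\label{eq:intertwine}
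\begin{aligned}
(W\lb D\rb^{-s(p)}f)(\cdot,\sigma)&=\sigma^{s(p)}U_{\sigma}\big(W_{0}f(\cdot,\sigma)\big),\\
(W_{0}\lb D\rb^{-s(p)}f)(\cdot,\sigma)&=\sigma^{s(p)}U_{\sigma}^{*}\big(Wf(\cdot,\sigma)\big).
\end{aligned}
\end{equation}
For $z=(x,\w)\in\Sp$ and $y\in\Rn$, write $\delta(z,y):=|\w\cdot(x-y)|+|x-y|^{2}$.

\begin{lemma}\label{lem:Plancherel}
Let $M\geq0$ and $0<\sigma\leq e$. Let $u>0$ on $\Rn$ and $v>0$ on $\Sp$ be measurable, with $v(z)\leq(1+\sigma^{-1}\delta(z,y))^{M}u(y)$ for all $z$ and $y$. Then
\[
\int_{\Sp}|U_{\sigma}g|^{2}v\lesssim\int_{\Rn}|g|^{2}u
\]
for continuous $g$ of polynomial growth. The same holds for $U_{\sigma}^{*}$, with the roles of $\Rn$ and $\Sp$ exchanged.
\end{lemma}
\begin{proof}
Let $A$ be the linear map which multiplies by $\sigma$ on $\R\w$ and by $\sqrt{\sigma}$ on $\w^{\perp}$. Define $\phi=\phi_{\w,\sigma}$ by
\[
m_{\w,\sigma}(\xi)=\sigma^{-\frac{n-1}{4}}(\sigma\lb\xi\rb)^{2n}\wh{\phi}(A\xi).
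\]
Then $\wh{\phi}$ is supported in a fixed ball and has bounded derivatives. This is clear for $\sigma\geq1$. For $\sigma<1$, the symbols $\wh{\phi}(A\,\cdot)$ are bounded in $\Sy$ for the same reason as \eqref{eq:normalized}, and Lemma \ref{lem:rescale} applies with $\zeta=\w$ and $\theta\perp\w$. A dyadic partition of unity thus gives $\phi=\sum_{j\geq0}\phi_{j}$, where $\phi_{j}$ is supported in $\{|x|\leq2^{j+1}\}$ and has Schwartz seminorms $O(2^{-j(M+1)})$.

Let $m_{j}$ and $U_{j}$ be the symbol and the operator obtained by replacing $\phi$ by $\phi_{j}$. Then $U_{\sigma}g=\sum_{j}U_{j}g$ pointwise. Let $\xi^{\perp}$ be the component of $\xi$ orthogonal to $\w$. We have $|A\xi|\gtrsim\sigma|\xi|+\sqrt{\sigma}|\xi^{\perp}|$ and $\int\lb\sqrt{\sigma}\xi^{\perp}\rb^{-n}\ud\w\lesssim(\sqrt{\sigma}\lb\xi\rb)^{1-n}$, so
\[
\int_{S^{n-1}}|m_{j}(\xi)|^{2}\ud\w\lesssim4^{-j(M+1)}\frac{(\sigma\lb\xi\rb)^{4n}}{(1+\sigma\lb\xi\rb)^{4n}}(\sigma\lb\xi\rb)^{1-n}\leq4^{-j(M+1)}.
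\]
By Plancherel's theorem, $U_{j}:L^{2}(\Rn)\to L^{2}(\Sp)$ has norm $O(2^{-j(M+1)})$.

Since $\lb D\rb^{2n}$ is a differential operator, the kernel of $U_{j}$ is supported where $\delta(z,y)\lesssim4^{j}\sigma$. There $v(z)\leq C4^{jM}u(y)$. So on $\{v>\lambda\}$ the function $U_{j}g$ depends only on the values of $g$ on $\{C4^{jM}u>\lambda\}$, and
\[
\int_{\{v>\lambda\}}|U_{j}g|^{2}\lesssim4^{-j(M+1)}\int_{\{C4^{jM}u>\lambda\}}|g|^{2}.
\]
Integrating over $\lambda>0$ gives $\|U_{j}g\|_{L^{2}(v)}\lesssim2^{-j}\|g\|_{L^{2}(u)}$, and we sum over $j$. The bounds on the norm and on the support hold equally for $U_{j}^{*}$, which proves the last statement.
\end{proof}

\begin{theorem}\label{thm:Sobolev}
For all $0<p\leq\infty$ and $s\in\R$, the inclusions \eqref{eq:intro2} hold and are continuous.
\end{theorem}
\begin{proof}
For $0<r\lesssim1$, set
\[
k_{r}(z,y):=r^{\frac{n-1}{2}}(1+r^{-1}\delta(z,y))^{-n-1}.
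\]
Then $k_{\sigma}\lesssim k_{r}$ if $\sigma\lesssim r$. By \eqref{eq:metric}, $k_{r}(z,y)\eqsim k_{r}(z',y')$ if $d(z,z')^{2}+|y-y'|\lesssim r$. By parabolic scaling, the integral of $k_{r}$ in either variable is $O(r^{\frac{n-1}{2}}r^{\frac{n+1}{2}})=O(r^{n})$.

Let $k((z,\sigma),(y,\tau))$ be $k_{\sigma}(z,y)$ if $\sigma=\tau$, and zero otherwise. The three properties above show that $k$ is admissible. For $B=B_{\sqrt{r}}(y_{0})\subseteq\Rn$ one takes $h_{B}(z,\sigma):=C\ind_{\{\sigma\leq Cr\}}k_{r}(z,y_{0})$, so that $\Na h_{B}\lesssim k_{r}(\cdot,y_{0})$. For $B=B_{\sqrt{r}}(z_{0})\subseteq\Sp$ one takes $h_{B}(y,\sigma):=C\ind_{\{\sigma\leq Cr\}}k_{r}(z_{0},y)$.

Because $\frac{n-1}{2}|\kappa|=2s(p)$, condition \eqref{eq:uv} implies
\[
\sigma^{2s(p)}v(z,\sigma)\leq(1+\sigma^{-1}\delta(z,y))^{(n+1)|\kappa|}u(y,\sigma).
\]
By \eqref{eq:intertwine} and Lemma \ref{lem:Plancherel}, applied at each $\sigma$, this gives $\int|W\lb D\rb^{-s(p)}f|^{2}v\lesssim\int|W_{0}f|^{2}u$ for all $f\in\Sw'(\Rn)$. Proposition \ref{prop:transfer} yields the first of the inequalities
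\[
\|W\lb D\rb^{-s(p)}f\|_{T^{p}(\Sp)}\lesssim\|W_{0}f\|_{T^{p}(\Rn)},\quad\|W_{0}\lb D\rb^{-s(p)}f\|_{T^{p}(\Rn)}\lesssim\|Wf\|_{T^{p}(\Sp)}.
\]
The second follows in the same way from $U_{\sigma}^{*}$ and the transpose of $k$. Now apply the first to $\lb D\rb^{s+s(p)}f$ and the second to $\lb D\rb^{s}f$, and use \eqref{eq:classical}.
\end{proof}

The two theorems together give the Seeger--Sogge--Stein estimate, in the global form of \cite[Corollary 3.19]{LRS}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:FIO}, every $f\in\Sw(\Rn)$ satisfies $\|Tf\|_{\HT^{s-s(p),p}(\Rn)}\lesssim\|f\|_{\HT^{s+s(p),p}(\Rn)}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AP} P.~Auscher and C.~Prisuelos-Arribas, Tent space boundedness via extrapolation, \emph{Math. Z.} 286 (2017), 1575--1604.

\bibitem{BB} D.~Beltran and J.~Bennett, Subdyadic square functions and applications to weighted harmonic analysis, \emph{Adv. Math.} 307 (2017), 72--99.

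\bibitem{CD} E.~J. Cand\`es and L.~Demanet, The curvelet representation of wave propagators is optimally sparse, \emph{Comm. Pure Appl. Math.} 58 (2005), 1472--1528.

\bibitem{CV} W.~S. Cohn and I.~E. Verbitsky, Factorization of tent spaces and Hankel operators, \emph{J. Funct. Anal.} 175 (2000), 308--329.

\bibitem{CMS} R.~R. Coifman, Y.~Meyer and E.~M. Stein, Some new function spaces and their applications to harmonic analysis, \emph{J. Funct. Anal.} 62 (1985), 304--335.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino, Time-frequency analysis of Fourier integral operators, \emph{Commun. Pure Appl. Anal.} 9 (2010), 1--21.

\bibitem{CF} A.~C\'ordoba and C.~Fefferman, Wave packets and Fourier integral operators, \emph{Comm. Partial Differential Equations} 3 (1978), 979--1005.

\bibitem{DS} D.~Dos Santos Ferreira and W.~Staubach, Global and local regularity of Fourier integral operators on weighted and unweighted spaces, \emph{Mem. Amer. Math. Soc.} 229 (2014), no.~1074.

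\bibitem{FS} C.~Fefferman and E.~M. Stein, $H^{p}$ spaces of several variables, \emph{Acta Math.} 129 (1972), 137--193.

\bibitem{FJ} M.~Frazier and B.~Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{Goldberg} D.~Goldberg, A local version of real Hardy spaces, \emph{Duke Math. J.} 46 (1979), 27--42.

\bibitem{HPR} A.~Hassell, P.~Portal and J.~Rozendaal, Off-singularity bounds and Hardy spaces for Fourier integral operators, \emph{Trans. Amer. Math. Soc.} 373 (2020), 5773--5832.

\bibitem{Heinonen} J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{IRS} A.~Israelsson, S.~Rodr\'iguez-L\'opez and W.~Staubach, Local and global estimates for hyperbolic equations in Besov--Lipschitz and Triebel--Lizorkin spaces, \emph{Anal. PDE} 14 (2021), 1--44.

\bibitem{KP} S.~G. Krantz and H.~R. Parks, \emph{The implicit function theorem}, Birkh\"auser, 2013.

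\bibitem{LRS} N.~Liu, J.~Rozendaal and L.~Song, The Hardy spaces $\mathcal{H}^{p}_{FIO}(\mathbb{R}^{n})$ for Fourier integral operators for $p<1$, arXiv:2508.13243.

\bibitem{NS} A.~Nagel and E.~M. Stein, On certain maximal functions and approach regions, \emph{Adv. Math.} 54 (1984), 83--106.

\bibitem{Portal} P.~Portal, Using wave packet decompositions to construct function spaces: a user guide, arXiv:2602.03952.

\bibitem{RS} J.~Rozendaal and R.~Schippa, Local smoothing for rough wave equations, arXiv:2608.01440.

\bibitem{SSS} A.~Seeger, C.~D. Sogge and E.~M. Stein, Regularity properties of Fourier integral operators, \emph{Ann. of Math. (2)} 134 (1991), 231--251.

\bibitem{Smith} H.~F. Smith, A Hardy space for Fourier integral operators, \emph{J. Geom. Anal.} 8 (1998), 629--653.

\bibitem{Triebel} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

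\end{document}
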